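\documentclass[12pt,reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\flag}{flag}
\newcommand{\Tf}{\mathcal{T}\!f}
\newcommand{\cl}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Cells of random tropical varieties]{Cells of random tropical varieties,\\ flags and Poisson limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $r\le m$ tropical polynomials in $m$ variables, with i.i.d.\ coefficients indexed by the lattice points of a dilated polytope $nP$. We show that the number of $k$-dimensional cells of their common zero set satisfies a central limit theorem, and that its mean and variance are asymptotic to positive multiples of $\flag(P)(\log n)^m$. The constants depend on the coefficients only through their extreme value index, and the constant in the mean is given by expected random determinants. The result holds for every lattice polytope and every continuous law in an extreme value domain of attraction, except for power tails of index at most $m$, where we show that it fails. This answers a question of Baccelli and Tran, who treated one polynomial in one variable. For square systems with different Newton polytopes we prove a random counterpart of Bernstein's theorem: the number of distinct solutions, divided by $(\log n)^m$, converges to an explicit sum over the flags of the Minkowski sum.
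\end{abstract}

\maketitle

\section{Introduction}

Fix $1\le r\le m$ and lattice polytopes $P_1,\dots,P_r\subset\R^m$ of dimension $m$. Put $P=P_1+\dots+P_r$ and $A_i=nP_i\cap\Z^m$. We study the tropical polynomials
\begin{equation}\label{eq:tf}
\Tf_i(x)=\min_{u\in A_i}\,(C_{i,u}+u\cdot x),\qquad x\in\R^m,\quad i=1,\dots,r,
\end{equation}
where the $C_{i,u}$ are independent with a common continuous distribution function $F$. A point is a zero of $\Tf_i$ if two or more terms attain the minimum there. The common zeros form a polyhedral complex $V_n$ of dimension $m-r$, a random tropical complete intersection. Let $Z_{n,k}$ be its number of $k$-dimensional cells, $0\le k\le m-r$. When $r=1$ we also allow $k=m$, and count the regions into which $V_n$ cuts $\R^m$. For $r=1$, then, $Z_{n,k}$ is the number of $(m-k)$-simplices in the regular triangulation of $nP$ with heights $C_{1,u}$. For $r=m$, $Z_{n,0}$ is the number of distinct solutions of a square system.

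Baccelli and Tran \cite{BT} proved a central limit theorem for $m=r=1$, assuming $F(y)\sim cy^a$ at the left endpoint $0$. They closed their paper by proposing the study of several variables and of systems, and by asking whether the number of cells has a scaling limit. We answer this question.

Let $Q$ be the quantile function of $F$. We say that $F$ has \emph{index} $\gamma\in\R$ if, for some positive function $b$,
\begin{equation}\label{eq:doa}
\lim_{N\to\infty}\frac{Q(s/N)-Q(1/N)}{b(N)}=q(s):=\frac{s^\gamma-1}{\gamma}\qquad\text{for all } s>0,
\end{equation}
with $q(s)=\log s$ if $\gamma=0$. An index exists exactly when the minimum of a large sample from $F$ has a nondegenerate limit law after affine normalization \cite[Ch.~1]{dHF}. The laws of \cite{BT} have $\gamma=1/a$, and the Gaussian law has $\gamma=0$. The index is $-1/\alpha<0$ exactly when $F(-y)$ is regularly varying with exponent $-\alpha$ as $y\to\infty$.

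A \emph{flag} of $P$ is a chain of faces $G_1\supset\dots\supset G_m$ with $G_j$ of codimension $j$. Write $\flag(P)$ for the number of flags.

\begin{thm}\label{thm:main}
Let $F$ have index $\gamma>-1/m$, and let $P_1,\dots,P_r$ have the same normal fan. There are constants $\mu_k,\sigma_k^2\in(0,\infty)$, depending only on $m,r,k,\gamma$, such that as $n\to\infty$,
\[
\E Z_{n,k}\sim\mu_k\frac{\flag(P)}{m!}(\log n)^m,\qquad
\Var Z_{n,k}\sim\sigma_k^2\frac{\flag(P)}{m!}(\log n)^m,
\]
and
\[
\frac{Z_{n,k}-\E Z_{n,k}}{\sqrt{\Var Z_{n,k}}}\stackrel{d}{\to}\mathcal N(0,1).
\]
Moreover,
\begin{equation}\label{eq:mu}
\mu_0=(1+m\gamma)\sum_{\substack{k_1+\dots+k_r=m\\ k_i\ge1}}
\frac{\E\big|\det(Y_{il}-Y_{i0})_{1\le i\le r,\,1\le l\le k_i}\big|}{(k_1+1)\cdots(k_r+1)},
\end{equation}
where the $Y_{il}$ are i.i.d.\ vectors in $\R_+^m$ with density proportional to
\[
\Big(1-\frac{\gamma(y_1+\dots+y_m)}{1+m\gamma}\Big)_+^{1/\gamma-1}\qquad(\text{to } e^{-y_1-\dots-y_m}\text{ if }\gamma=0).
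\]
\end{thm}

Section \ref{sec:poisson} gives a similar formula for every $\mu_k$. Polynomials whose degrees are fixed multiples of $n$ correspond to simplices, for which $\flag(P)/m!=m+1$. For $m=1$ and $\gamma=1/a$, \eqref{eq:mu} returns the constant $\frac{2a+2}{2a+1}$ of \cite{BT}. With exponential or uniform coefficients, a tropical plane curve of degree $n$ has about $\frac94\log^2n$ vertices and genus about $\frac98\log^2n$. Two such curves meet in about $\frac{99}{50}\log^2n$ distinct points, although they meet $n^2$ times with multiplicity (see Example \ref{ex:plane} and Corollary \ref{cor:genus}).

Our second result allows unrelated Newton polytopes. By Bernstein's theorem, a mixed volume counts the solutions of a square system with multiplicity \cite[\S4.6]{MS}. We find the invariant that counts them without multiplicity. Given a flag $\F=(G_j)$ of $P$, write $G_j=H_j^1+\dots+H_j^r$ with $H_j^i$ a face of $P_i$. Put $H_0^i=P_i$ and
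\begin{equation}\label{eq:d}
d^i_j(\F)=\dim H^i_{j-1}-\dim H^i_j .
\end{equation}

\begin{thm}\label{thm:mixed}
Let $r=m$, let $P_1,\dots,P_m$ be arbitrary $m$-dimensional lattice polytopes, and let $F$ have index $\gamma>-1/m$. Then $Z_{n,0}/(\log n)^m$ converges in $L^2$ to a constant $M_\gamma(P_1,\dots,P_m)\in(0,\infty)$, given by \eqref{eq:M} below. In particular,
\begin{equation}\label{eq:M0}
M_0(P_1,\dots,P_m)=\frac1{2^m\,m!}\sum_{\F}\E\big|\det(\Gamma_{ij}-\Gamma'_{ij})_{i,j=1}^m\big|.
\end{equation}
Here all variables are independent, and $\Gamma_{ij},\Gamma'_{ij}$ have the $gamma(d^i_j(\F),1)$ distribution, or are zero if $d_j^i(\F)=0$.
\end{thm}

Finally, the restriction on $\gamma$ is sharp.

\begin{thm}\label{thm:heavy}
If $F$ has index $\gamma\le-1/m$ and the $P_i$ have the same normal fan, then $\E Z_{n,k}=o((\log n)^m)$.
\end{thm}

These are also statements about ordinary polynomials. Over an algebraically closed field with a real valuation, take polynomials whose coefficients have valuations $C_{i,u}$. Their tropical hypersurfaces meet transversally, so $V_n$ is the tropicalization of their common zero set in the torus \cite[\S3.4]{MS}. For $r=m$ there are of order $n^m$ roots, but they have only of order $(\log n)^m$ different valuations. Random valuations with a fixed support were considered by Avenda\~no and Ibrahim \cite{AI}. The number $Z_{n,0}$ for $r=m$ is also the number of mixed cells that an i.i.d.\ lifting produces in the polyhedral homotopy method of Huber and Sturmfels \cite{HS}. We know of no earlier asymptotic result on $Z_{n,k}$ for $m\ge2$.

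\subsection{Connections to random polytopes}
For $r=1$ we are counting the lower faces of the convex hull of the points $(u,C_{1,u})$. The closest earlier work concerns $N$ uniform points in a $d$-dimensional polytope. Groeneboom \cite{G} proved a central limit theorem in the plane. Affentranger and Wieacker \cite{AW} found mean asymptotics in simple polytopes, with the expected volume of a random simplex appearing in the facet count; \eqref{eq:mu} is a formula of the same kind. B\'ar\'any and Buchta \cite{BB} discovered the role of flags: the expected number of vertices is asymptotic to the number of flags times $(\log N)^{d-1}/((d+1)^{d-1}(d-1)!)$. B\'ar\'any and Reitzner \cite{BR} proved central limit theorems for Poisson samples using dependency graphs. Calka and Yukich \cite{CY} obtained variance asymptotics in simple polytopes by passing to logarithmic coordinates at each corner, and suggested treating other polytopes flag by flag. We use all three ideas: flags, logarithmic coordinates and dependency graphs.

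The proof in \cite{BT} replaces the lattice by uniform points. For $m\ge2$ this already gives the wrong mean. By \cite{BB}, the lower hull of $n^2$ uniform points in a cube has about $6\log^2n$ triangles. By Theorem \ref{thm:main}, uniform heights on an $n\times n$ grid give about $3\log^2n$.

\subsection{Connections to classical random polynomials}
Formulas \eqref{eq:mu} and \eqref{eq:M0} come from a tropical version of the Kac--Rice formula, whose classical form for systems can be found in \cite{EK}. The Mecke formula takes the place of Gaussian conditioning. For $m=1$, the threshold in Theorem \ref{thm:heavy} is at tail index $\alpha=1$. Kabluchko and Zaporozhets \cite{KZ} met this threshold for complex polynomials whose coefficients have logarithmic tails, where it decides whether the limiting concave majorant has finitely many segments.

\subsection{Proof overview}
We work in the space of the variable $x$, where all $r$ polynomials can be handled together. Each flag gives a cone in this space. To a point $x$ of the cone we attach lengths $1\le L_1\le\dots\le L_m\le n$, defined by a fixed point equation which has a unique solution because $\gamma>-1/m$. The key estimate, Proposition \ref{prop:local}, says that the exponents attaining the minimum near $x$ are few, and lie at distance about $L_j$ from the $j$-th face of the flag. Unit boxes in the coordinates $\log L_j$ are therefore weakly dependent, and each flag has about $(\log n)^m/m!$ of them. In a typical box the polynomials converge to tropical polynomials built from Poisson processes. The limit is stationary in logarithmic coordinates, and its mean can be computed. Its variance is positive because a single very low coefficient erases the cells of many boxes at once.

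\subsection{Organization}
Section \ref{sec:background} sets up the geometry. Section \ref{sec:poisson} treats the Poisson model. Section \ref{sec:local} proves the localization estimate, and Section \ref{sec:limit} the convergence of the lattice model to the Poisson model. Sections \ref{sec:main}, \ref{sec:mixed} and \ref{sec:heavy} prove the three theorems. Section \ref{sec:discussion} lists open problems.

\subsection*{Notation}
The letters $c,K$ denote positive constants that may change from line to line. They may depend on $F$ and the polytopes, but not on $n$. We write $\asymp$ for equality up to such factors. For $y\in\R_+^m$, $|y|=\sum_jy_j$. We use the truncations
\[
\cl{M}=\min(n,\max(1,M)),\qquad [\tau]=\min(1,\max(0,\tau)).
\]
We write $C_{i,u}=Q(U_{i,u})$ with $U_{i,u}$ independent and uniform on $(0,1)$. The index $i$ is dropped when only one polynomial is under discussion.

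\section{Background}\label{sec:background}

\subsection{Cells and anchors}
Call $u$ \emph{active} at $x$ if it attains the minimum in \eqref{eq:tf}. Let $W_i(x)$ be the set of active exponents, and let $W_i(B)=\bigcup_{x\in B}W_i(x)$. For nonempty sets $I_i\subset A_i$, the \emph{tie system} of $I=(I_1,\dots,I_r)$ consists of the $\sum_i(\#I_i-1)$ linear equations in $x$ which say that, for each $i$, the terms indexed by $I_i$ are equal. If the linear parts are dependent, a solution forces a nontrivial linear relation among the coefficients. Since $F$ is continuous, almost surely
\begin{equation}\label{eq:generic}
\text{every tie system is inconsistent or has independent linear parts.}
\end{equation}
The cells of $V_n$ are the nonempty polyhedra $\{x: I_i\subset W_i(x)\text{ for all }i\}$ with all $\#I_i\ge2$. For $r=1$, the regions are those with $\#I_1=1$. By \eqref{eq:generic} such a polyhedron has dimension $m-\sum_i(\#I_i-1)$, and a point lies in at most $4^m$ cells. Since the $P_i$ are full-dimensional, every cell has a vertex.

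The \emph{anchor} of a cell is its point nearest to the origin. Near one of its points $x$, a cell coincides with a cone determined by $I$ and the sets $W_i(x)$. By convexity, the number of $k$-cells anchored at $x$ is therefore a function of $x$ and $W_1(x),\dots,W_r(x)$. Fix $k$, and let $X(B)$ be the number of $k$-cells anchored in $B\subset\R^m$. Then $X$ is additive, $X(\R^m)=Z_{n,k}$, and
\begin{equation}\label{eq:XW}
X(B)\le\prod_{i}(\#W_i(B))^{m+1}.
\end{equation}

\subsection{Flags}
For a proper nonempty face $G$ of $P$, let $w_G$ be the sum of the primitive inner normals of the facets containing $G$. For a flag $\F$, put $w_j=w_{G_j}$ and
\[
D_\F=\{x=t_1w_1+\dots+t_mw_m: t_j\ge0\},\qquad \theta_j(x)=t_j+\dots+t_m .
\]
The cones $D_\F$ form a barycentric subdivision of the normal fan of $P$. We assign each boundary point to one cone, so that they partition $\R^m$.

Fix $\F$ and $i$, and drop $i$ from $A_i$, $H^i_j$ and $d^i_j$. Translating $P_i$ by a lattice vector does not change the cells, so assume $H_m=\{0\}$. The forms $\ell_j(u)=w_j\cdot u$ are integer valued on $A$. Since $w_1$ and all $w_{j+1}-w_j$ lie in the inner normal cone of $P_i$ at $0$, we have $0\le\ell_1\le\dots\le\ell_m\le Kn$ on $nP_i$. The zero set of $\ell_j$ in $nP_i$ is $nH_j$. For $x\in D_\F$ and $u\in A$,
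\begin{equation}\label{eq:cost}
\max_j\theta_j(x)\ell_j(u)\le u\cdot x\le\sum_j\theta_j(x)\ell_j(u).
\end{equation}
We have $\sum_jd_j=m$. If the $P_i$ have the same normal fan, then every $d_j=1$.

We shall use a fact that can be checked at the vertices. If $\phi,\psi$ are affine functions on a polytope, $\psi\ge0$, and $\phi$ vanishes wherever $\psi$ does, then
\begin{equation}\label{eq:affine}
|\phi|\le K\psi .
\end{equation}
For example, $\ell_j\le K\ell_{j-1}$ if $d_j=0$. Choose lattice coordinates $u=(u^1,\dots,u^m)$, $u^j\in\Z^{d_j}$, in which the linear span of $H_j$ is $\{u^1=\dots=u^j=0\}$. By \eqref{eq:affine}, the entries of $u^j$ are at most $K\ell_j(u)$ in absolute value on $nP_i$.

\begin{lem}\label{lem:count}
For $0<M_1\le\dots\le M_m\le\infty$,
\[
\#\{u\in A:\ell_j(u)<M_j\text{ for all }j\}\asymp\prod_j\cl{M_j}^{d_j}.
\]
The upper bound does not require the $M_j$ to be ordered.
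\end{lem}

\begin{proof}
The upper bound follows from the bound on $u^j$. For the lower bound, choose for each $j$ a set of $d_j$ vertices of $H_{j-1}$ that are linearly independent modulo the span of $H_j$. Form all combinations of these $m$ vectors with nonnegative integer coefficients, those in the $j$-th group being smaller than $c\cl{M_j}$. For small $c$ they are distinct points of $A$. The form $\ell_j$ vanishes on the groups after the $j$-th, so these points satisfy $\ell_j<M_j$.
\end{proof}

\section{Poisson tropical polynomials}\label{sec:poisson}

In Sections \ref{sec:poisson}--\ref{sec:mixed} we assume $\gamma>-1/m$. Let $g=q^{-1}$, so that $g(h)=(1+\gamma h)^{1/\gamma}$, or $g(h)=e^h$ if $\gamma=0$. Put $g=0$ below the range of $q$ and $g=\infty$ above it.

Let $\mathbf e\in\Z_+^m$ with $|\mathbf e|\le m$. Let $\pi_{\mathbf e}$ be the product measure on $\R_+^m$ whose $j$-th factor is $y_j^{e_j-1}dy_j$ if $e_j\ge1$, and the unit mass at $0$ if $e_j=0$. For $a>0$, let $\eta$ be a Poisson process on $\R_+^m\times(0,\infty)$ with intensity $a\,\pi_{\mathbf e}(dy)\,ds$. The \emph{Poisson tropical polynomial of type $\mathbf e$} is
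\[
\varphi(t)=\min_{(y,s)\in\eta}\,(q(s)+y\cdot t),\qquad t\in(0,\infty)^m .
\]
For $h$ in the range of $q$ we have $g(h-v)=g(h)\,g(-v/g(h)^\gamma)$. Hence the expected number of terms that are at most $h$ at $t$ is
\begin{equation}\label{eq:nu}
\nu_t(h)=a\int g(h-y\cdot t)\,\pi_{\mathbf e}(dy)=aK_{\mathbf e}\,g(h)^{1+|\mathbf e|\gamma}\prod_jt_j^{-e_j}.
\end{equation}
The constant $K_{\mathbf e}=\int g(-|y|)\pi_{\mathbf e}(dy)$ is finite because $\gamma>-1/m$.

Let $J>1$ and $\mathbf 1=(1,\dots,1)$. With probability $1-\exp(-\nu_{J\mathbf 1}(h))$ we have $\varphi\le h$ on $[1/J,J]^m$. Every term active on this cube is then at most $h$ at $\mathbf 1/J$. The number of such terms is Poisson with mean at most $J^{2m}\nu_{J\mathbf 1}(h)$. So the minimum is attained, and the number of terms active on a compact set has an exponential tail.

The map $S_\lambda(y,s)=(e^{\lambda_1}y_1,\dots,e^{\lambda_m}y_m,e^{-\mathbf e\cdot\lambda}s)$, $\lambda\in\R^m$, preserves the intensity. Since $q(e^{-v}s)=e^{-\gamma v}q(s)+q(e^{-v})$, applying it to $\eta$ moves the cells of $\varphi$ by the map
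\begin{equation}\label{eq:action}
t_j\mapsto t_j\exp(-\lambda_j-\gamma\,\mathbf e\cdot\lambda).
\end{equation}
The linear map $\lambda\mapsto\lambda+\gamma(\mathbf e\cdot\lambda)\mathbf 1$ has determinant $1+|\mathbf e|\gamma>0$. Thus the law of the cell complex is invariant under all positive diagonal maps. A change of $a$ amounts to a dilation of $t$, so this law does not depend on $a$.

\subsection{The mean}
Take independent $\varphi_1,\dots,\varphi_r$ of types $\mathbf e^1,\dots,\mathbf e^r$, and let $V$ be their set of common zeros. Property \eqref{eq:generic} holds here too, because the intensity is absolutely continuous in $s$. Let $Y^{\mathbf e}$ be a random vector whose density with respect to $\pi_{\mathbf e}$ is proportional to $g'(-|y|/(1+|\mathbf e|\gamma))$. It has a finite mean. For $\mathbf e=\mathbf 1$ it is the vector of Theorem \ref{thm:main}. For $\gamma=0$ its coordinates are independent $gamma(e_j,1)$ variables.

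\begin{lem}\label{lem:rice}
Let $k_i\ge1$ and $\sum k_i=m$. The vertices of $V$ at which each $\varphi_i$ has $k_i+1$ active terms have intensity
\[
\frac{\E|\det(Y_{il}-Y_{i0})_{i,\,1\le l\le k_i}|}{\prod_i(k_i+1)}\;\frac{dt}{t_1\cdots t_m},
\]
where the $Y_{il}$ are independent and distributed as $Y^{\mathbf e^i}$.
\end{lem}

\begin{proof}
By the Mecke formula \cite[Theorem 4.4]{LP}, we integrate over the positions $y_{il}$ and heights $c_{il}=q(s_{il})$ of the active terms, $0\le l\le k_i$, and divide by $\prod(k_i+1)!$. Each height carries the measure $g'(c)dc$. Substitute $c_{il}=h_i-y_{il}\cdot t$. The Jacobian with respect to $(t,h_1,\dots,h_r)$ is $|\det(y_{il}-y_{i0})|$, and positions at which it vanishes contribute nothing by \eqref{eq:generic}. The probability that no term of $\varphi_i$ is below $h_i$ at $t$ is $e^{-\nu_i}$, where $\nu_i=\nu_t(h_i)$ is computed for $\varphi_i$.

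The measure $a_ig'(h_i-y\cdot t)\pi_{\mathbf e^i}(dy)$ has mass $\nu_i'=d\nu_i/dh_i$. By \eqref{eq:nu}, $\nu_i/\nu_i'=g(h_i)^\gamma/(1+|\mathbf e^i|\gamma)$. After normalization this measure is therefore the law of $(\nu_i/\nu_i')(Y^{\mathbf e^i}_j/t_j)_{j\le m}$. Take these scale factors out of the determinant. The remaining integral over $h_i$ is
\[
\int e^{-\nu_i}(\nu_i')^{k_i+1}(\nu_i/\nu_i')^{k_i}\,dh_i=k_i!\,.\qedhere
\]
\end{proof}

For the rest of this section all types are $\mathbf 1$, and we take $a=1$. We use the coordinates $\lambda$ defined by
\begin{equation}\label{eq:lambda}
\log t_j=-\lambda_j-\gamma(\lambda_1+\dots+\lambda_m),
\end{equation}
in which \eqref{eq:action} is a translation. Give each vertex of $V$ a \emph{weight}: the number of $k$-cells on which it minimizes the coordinate $t_1$. To compute it, let $y_{il}$ be the positions of the active terms, and write
\begin{equation}\label{eq:xi}
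(1,0,\dots,0)=\sum_{i,l}\xi_{il}y_{il},\qquad\sum_l\xi_{il}=0\ \text{ for each } i.
\end{equation}
Almost surely this representation is unique and no $\xi_{il}$ vanishes. A $k$-cell at the vertex is obtained by releasing $k$ of the active terms, leaving at least two of each polynomial (one if $r=1$ and $k=m$). Along this cell, $t_1$ increases by $\sum\xi_{il}\epsilon_{il}$, where $\epsilon_{il}\ge0$ is the excess of a released term over $\varphi_i$. So the weight is the number of such choices in which every released term has $\xi_{il}>0$.

Let $X_z$, $z\in\Z^m$, be the total weight of the vertices with $\lambda\in z+[0,1)^m$. This is a stationary field with finite moments. Define $\mu_k=\E X_0$. The rescalings in the proof of Lemma \ref{lem:rice} do not change the signs in \eqref{eq:xi}, and \eqref{eq:lambda} has Jacobian $1+m\gamma$. Hence $\mu_0$ is given by \eqref{eq:mu}, and \emph{$\mu_k$ is given by \eqref{eq:mu} with the determinant multiplied by the weight of $(Y_{il})$}. The numbers $\xi_{il}$ with $l\ge1$ are the coordinates of $(1,0,\dots,0)$ in the basis $(Y_{il}-Y_{i0})$. This basis has a positive density near the origin, so with positive probability they are all positive. Thus $\mu_k>0$.

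\begin{ex}\label{ex:plane}
Let $m=2$ and $\gamma=1$. Then $Y/3$ is uniform in the standard triangle. A random triangle in a triangle covers $1/12$ of it on average. For $r=1$ the expected determinant is therefore $3/4$, and $\mu_0=3/4$.

For $r=2$, write $(Y-Y')/3=\rho\Theta$. Here $\rho$ is $Beta(2,3)$, and $\Theta$ is an independent uniform point on a uniformly chosen side of the hexagon with vertices $\pm(1,0),\pm(0,1),\pm(1,-1)$. The mean of $|\det(\Theta,\Theta')|$ is $1/3$ for parallel sides and $3/4$ otherwise, so $11/18$ overall. Thus $\mu_0=\frac34\cdot9\cdot(\frac25)^2\cdot\frac{11}{18}=\frac{33}{50}$.
\end{ex}

\subsection{The variance}

\begin{prop}\label{prop:positive}
$\displaystyle\liminf_{M\to\infty}M^{-m}\Var\Big(\sum_{z\in\{1,\dots,M\}^m}X_z\Big)>0$.
\end{prop}

\begin{proof}
For $p=(y,s)$, let $\Delta(p)$ be the expected change in $X_0$ when $p$ is added to the Poisson process of $\varphi_1$. The expected change in $X_z$ is then $\Delta(S_{-z}p)$. Adding $p$ creates at most one new active term. So the modified $X_0$ has moments bounded uniformly in $p$, and $\Delta$ is bounded.

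The variance of a square integrable Poisson functional is at least the integral of its squared expected change under addition of a point. This is the first term of the Fock space identity \cite[Theorem 18.6]{LP}. The set $\mathcal D=[1,e)^m\times(0,\infty)$ is a fundamental domain for the maps $S_z$. By Fatou's lemma, the lower limit in the statement is at least the integral of $\Psi(p)^2$, where
\[
\Psi(p)=\sum_{z\in\Z^m}\Delta(S_zp),
\]
over any part of $\mathcal D$ on which this series converges absolutely. We show that for $p=(y,e^{-T})\in\mathcal D$ and all large $T$, it converges absolutely and $\Psi(p)\le-cT^m$.

Choose $J$ so that the box $\lambda\in[0,1)^m$ lies in $\{t\in[1/J,J]^m\}$. For any $p=(y,s)$ put $\chi_\pm(p)=g(q(s)+J^{\pm1}|y|)$. If the new term is the only active term of $\varphi_1$ on the box, the box contains no vertex. If it is nowhere active on the box, $X_0$ is unchanged. Estimating the complementary events by \eqref{eq:nu} and using Cauchy--Schwarz, we get
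\begin{equation}\label{eq:Delta}
|\Delta(p)+\mu_k|\le K\chi_+(p)^{(1+m\gamma)/2},\qquad
|\Delta(p)|\le K\exp\big(-c\chi_-(p)^{1+m\gamma}\big).
\end{equation}
Let $\gamma_0=\min(\gamma,0)$. Give a point $(y,s)$ the coordinates $v_0=\log s$ and $v_j=\log y_j-\gamma_0\log s$, and put $v=\max(v_0,\dots,v_m)$. In these coordinates the orbit of $(y,e^{-T})\in\mathcal D$ is a translate of a fixed lattice of rank $m$, lying in a hyperplane
\[
(1+m\gamma_0)v_0+v_1+\dots+v_m=-T+O(1).
\]
All coefficients on the left are positive. Hence $\{v\le h\}$ cuts out of this hyperplane a dilate of a fixed simplex by the factor $T+(1+m\gamma_0+m)h+O(1)$. Split the orbit into three parts.

At least $cT^m$ points have $v\le-\sqrt T$. From the formula $\chi_\pm=(s^\gamma+\gamma J^{\pm1}|y|)^{1/\gamma}$, which reads $s\exp(J^{\pm1}|y|)$ for $\gamma=0$, they have $\chi_+\le Ke^{-c\sqrt T}$. So each contributes $-\mu_k+o(1)$.

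There are $O(T^{m-1/2})$ points with $|v|<\sqrt T$, and each contributes $O(1)$.

The points with $v\ge\sqrt T$ have $\chi_-\ge e^{cv}$ when $T$ is large. This is clear if $v=v_0$ or $\gamma>0$. If $v=v_j$ with $j\ge1$ and $\gamma<0$, then $\chi_-=\infty$. If $v=v_j$ and $\gamma=0$, then $\log\chi_-\ge e^v/J-T-mv-K\ge v$. By \eqref{eq:Delta}, the sum of $|\Delta|$ over these points is $o(1)$.

Altogether $\Psi(p)\le-cT^m$, as claimed.
\end{proof}

\section{Localization of the active exponents}\label{sec:local}

The function $b$ in \eqref{eq:doa} is regularly varying with exponent $-\gamma$, and may be replaced by any asymptotically equivalent function. Fix $\kappa$ with $\max(0,-\gamma)<\kappa<1/m$. By smooth variation \cite[\S1.8]{BGT} and a modification on a bounded interval, we may assume that $\beta(v)=\log b(e^v)$ is $C^1$ on $[0,\infty)$, with
\[
-K\le\beta'\le\kappa,\qquad \beta'(v)\to-\gamma\quad(v\to\infty).
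\]
As $Q$ is strictly increasing, \eqref{eq:doa} gives
\begin{equation}\label{eq:increment}
Q(2s)-Q(s)\asymp b(1/s),\qquad0<s\le1/4 .
\end{equation}
Summing over dyadic scales and using $b(MN)\le M^\kappa b(N)$ for $M\ge1$, we obtain
\begin{equation}\label{eq:tail}
Q(1/(4N))-Q(s)\le Kb(N)(Ns)^{-\kappa},\qquad N\ge1,\quad0<s\le1/(4N).
\end{equation}

Fix a flag and one polynomial. For $x\in D_\F$ define $N=N(x)\in[1,n^m]$, $\Lambda_j(x)$ and $L_j(x)$ by
\begin{equation}\label{eq:scale}
N=\prod_jL_j^{d_j},\qquad L_j=\cl{\Lambda_j},\qquad\Lambda_j=b(N)/\theta_j(x).
\end{equation}
The meaning is that about $N$ exponents satisfy $u\cdot x\le b(N)$, while $b(N)$ is the typical gap between the smallest of $N$ coefficients. In the variable $\log N$, \eqref{eq:scale} is a fixed point equation for a map of $[0,m\log n]$ to itself with slope at most $m\kappa<1$. It therefore has a unique solution. For the same reason, $\log N$ and the $\log L_j$ are Lipschitz functions of $(\log\theta_j)_j$, uniformly in $n$.

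Let $1\le L_1\le\dots\le L_m\le n$. A set $B\subset D_\F$ is a \emph{block of scale $L$} if $\varepsilon L_j\le L_j(x)\le L_j/\varepsilon$ for all $x\in B$ and all $j$. Here $\varepsilon\in(0,1)$ is fixed, and constants may depend on it. Put $N=\prod L_j^{d_j}$, and define the \emph{window}
\[
\Omega(L,R)=\{u\in A:\ 1+\ell_j(u)\le RL_j\text{ for all }j,\ \ 1+\ell_j(u)\ge L_j/R\text{ if }d_j>0\}.
\]

\begin{prop}\label{prop:local}
Every moment of $\#W(B)$ is bounded uniformly in $n$ and in the block $B$. For $R\ge1$, with probability at least $1-KR^{-c}$, every $u\in W(B)$ lies in $\Omega(L,R)$ and has $U_u\le R/N$.
\end{prop}

\begin{proof}
Write $b=b(N)$, so that $b(N(x))\asymp b$ on $B$. Put $\|u\|=\max\{\ell_j(u)/L_j:d_j>0\}$. By \eqref{eq:affine}, $\ell_j(u)\le K\|u\|L_j$ for every $j$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:ball}
\#\{u\in A:\|u\|\le M\}\le KM^mN\qquad(M\ge1).
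\end{equation}
For $x\in B$, the definition \eqref{eq:scale} has three consequences:
\begin{itemize}
\item[(a)] if $\varepsilon L_j>1$, then $\theta_jL_j\le Kb$;
\item[(b)] if $L_j<\varepsilon n$, then $\theta_jL_j\ge cb$;
\item[(c)] if $l\ge j$, then $\theta_lL_l\le K\theta_jL_j$.
\end{itemize}
The last holds because $\theta\cl{b(N(x))/\theta}$ is nondecreasing in $\theta$.

Let $\rho$ be large. We compare an active exponent with competitors from the sets
\begin{align*}
T_0&=\{u\in A:\ell_l(u)<\varepsilon L_l/\rho\text{ for all }l\},\\
T_j&=\{u\in A:\ell_l(u)<\varepsilon L_l\text{ for }l<j,\ \ \ell_l(u)<\rho L_l\text{ for }l\ge j\}.
\end{align*}
We use $T_j$ only when $d_j>0$ and $\rho L_j\le n$. By Lemma \ref{lem:count}, $\#T_0\ge c\rho^{-m}N$ and $\#T_j\ge c\rho N$. If $\ell_l(u)<\varepsilon L_l$, then either $\ell_l(u)=0$ or (a) applies. So \eqref{eq:cost} and (a)--(c) give, for all $x\in B$,
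\begin{equation}\label{eq:competitor}
u\cdot x\le Kb/\rho\quad\text{on }T_0,\qquad u\cdot x\le K\rho\,\theta_j(x)L_j\quad\text{on }T_j .
\end{equation}
Choose $\delta\in(0,1)$ with $(m+\delta)\kappa<1$, and put $s_\rho=\rho^{m+\delta}/N$. Let $\mathcal E_\rho$ be the event that $T_0$ contains an exponent with $U\le s_\rho$ and that each $T_j$ contains one with $U\le1/(4N)$. Then $\P(\mathcal E_\rho^c)\le K\exp(-c\rho^\delta)$. We claim that on $\mathcal E_\rho$, for a large constant $K_1$, every $u\in W(B)$ satisfies
\begin{equation}\label{eq:claim}
U_u\le4s_\rho,\qquad\text{and}\qquad U_u\le K\|u\|^{-1/\kappa}/N\ \text{ if }\ \|u\|>K_1\rho .
\end{equation}

The first assertion is trivial if $s_\rho>1/4$. Otherwise, if $U_u>4s_\rho$, then \eqref{eq:increment} gives
\[
C_u-Q(s_\rho)\ge c\,b(1/s_\rho)\ge cb\rho^{-(m+\delta)\kappa}>Kb/\rho .
\]
So $u$ loses to the competitor in $T_0$ throughout $B$.

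For the second, let $u$ be active at $x\in B$ with $\|u\|=\ell_j(u)/L_j>K_1\rho$ and $d_j>0$. Since $\ell_j\le Kn$, we have $\rho L_j\le n$. Let $u'$ be the competitor in $T_j$. By \eqref{eq:cost}, \eqref{eq:competitor} and (b),
\[
(u-u')\cdot x\ge\tfrac12\|u\|\theta_jL_j\ge c\|u\|b .
\]
Hence $Q(U_u)\le Q(1/(4N))-c\|u\|b$, and \eqref{eq:tail} completes the proof of \eqref{eq:claim}.

The number of exponents satisfying \eqref{eq:claim} is a sum of independent Bernoulli variables. By \eqref{eq:ball}, those with $\|u\|\le K_1\rho$ contribute at most $K\rho^{2m+1}$ to its mean. Summing over dyadic shells, the others contribute at most $K\rho^{m-1/\kappa}$, where $m-1/\kappa<0$. Chernoff's bound gives
\[
\P(\#W(B)>K\rho^{2m+1})\le K\exp(-c\rho^\delta),
\]
which bounds the moments.

Finally let $R$ be large and take $\rho=R^{1/(4m+2)}$. Outside an event of probability $KR^{-c}$, all $u\in W(B)$ have $\|u\|\le K_1\rho$ and $U_u\le4s_\rho$. This gives the required upper bounds on $\ell_j(u)$ and $U_u$. If $d_j>0$, at most $K\rho^mN/R$ exponents have $\|u\|\le K_1\rho$ and $1+\ell_j(u)<L_j/R$: there are none unless $L_j>R$, and then Lemma \ref{lem:count} applies. The probability that one of them has $U_u\le4s_\rho$ is at most $KR^{-1/2}$.
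\end{proof}

\begin{cor}\label{cor:local}
Suppose that $B$ is a block for each of the $r$ polynomials. Let $X^R(B)$ be the conditional expectation of $X(B)$ given the coefficients in the $r$ corresponding windows. Then $X(B)$ has uniformly bounded moments, and $\|X(B)-X^R(B)\|_{L^2}\le KR^{-c}$. In particular, if the windows of $B$ and $B'$ are disjoint for every polynomial, then $|\Cov(X(B),X(B'))|\le KR^{-c}$.
\end{cor}

\begin{proof}
The moments are bounded by \eqref{eq:XW}. Let $\widetilde X$ be the number of anchors in $B$ after all terms outside the windows are deleted, with $\widetilde X=0$ if a window is empty. On the event $\mathcal E$ that each $W_i(B)$ lies in its window, the deletion changes no active set on $B$, so $\widetilde X=X(B)$. Conditional expectation is the best $L^2$ approximation. So for $M\ge1$,
\[
\|X-X^R\|_{L^2}\le\|X-\min(\widetilde X,M)\|_{L^2}\le\|X1_{X>M}\|_{L^2}+\|(X+M)1_{\mathcal E^c}\|_{L^2}\le K/M+KMR^{-c}.
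\]
Take $M=R^{c/2}$.
\end{proof}

\section{From the lattice to the Poisson model}\label{sec:limit}

Fix a flag. Call a sequence $x_n\in D_\F$ \emph{admissible} if the numbers $\theta_j=\theta_j(x_n)$ are positive, $\theta_{j+1}/\theta_j\to0$, and for every polynomial each index $j$ is of one of three kinds:
\[
\text{\emph{frozen}: }\Lambda_j\to0;\qquad
\text{\emph{free}: }\Lambda_j\to\infty,\ \Lambda_j/n\to0;\qquad
\text{\emph{saturated}: }\Lambda_j/n\to\infty .
\]
Put $e^i_j=d^i_j$ if $j$ is free for the $i$-th polynomial, and $e^i_j=0$ otherwise. Let $N_i$ be the value of $N(x_n)$ for the $i$-th polynomial. We use the local coordinates
\[
x_n(t)=\sum_j\theta_jt_jw_j,\qquad t\in(0,\infty)^m .
\]
Note that $\theta_j(x_n(t))/\theta_j\to t_j$ locally uniformly. In particular, the image of a compact set is a block.

\begin{prop}\label{prop:limit}
Along an admissible sequence, the vertices of $V_n$, read in the coordinates $t$, converge in distribution to the vertices of the Poisson variety $V$ with types $\mathbf e^1,\dots,\mathbf e^r$. If $N_i\to\infty$, then
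\[
\big(\Tf_i(x_n(t))-Q(1/N_i)\big)/b(N_i)
\]
converges in distribution, locally uniformly, to a Poisson tropical polynomial of type $\mathbf e^i$. If all types are $\mathbf 1$, the point process of anchors of $k$-cells converges to the process of weighted vertices of $V$.
\end{prop}

\begin{proof}
\emph{Step 1: the exponents.} Consider one polynomial with $N\to\infty$, and put $y_j(u)=\ell_j(u)/\Lambda_j$. We claim that, vaguely on $\R_+^m$,
\begin{equation}\label{eq:vague}
N^{-1}\sum_{u\in A}\delta_{y(u)}\to a\pi_{\mathbf e}\qquad\text{for some }a>0 .
\end{equation}
As $\Lambda_j$ increases with $j$, the frozen indices are $j\le j_0$ and the free ones are $j_0<j\le j_1$, for some $j_0\le j_1$. If $y(u)$ stays bounded, then for large $n$ we have $u\in nH_{j_0}$, and the vectors $\zeta^j=u^j/L_j$, $j>j_0$, are bounded. The point $\zeta$ ranges over a grid whose mesh tends to zero and whose cells have volume $1/N$.

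Take a facet inequality of $H_{j_0}$ within its span, and apply it to $u/n$. Suppose that it is an equality on $H_j$ but not on $H_{j-1}$, for a free $j$. It is then given by a linear form in $u^{j_0+1},\dots,u^j$ with nonzero $u^j$ part. Since $L_l/L_j\to0$ for $l<j$, after rescaling only this part survives, as an inequality on $\zeta^j$. Otherwise it is not an equality on all of $H_{j_1}$, and it converges to its restriction to the span of $H_{j_1}$. So, away from finitely many hyperplanes, the region allowed for $\zeta$ converges to
\[
\mathcal K_{j_0+1}\times\dots\times\mathcal K_{j_1}\times H_{j_1}.
\]
Here $\mathcal K_j\subset\R^{d_j}$ is the tangent cone of $H_{j-1}$ along $H_j$, taken modulo the span of $H_j$. If $e_j>0$, then $y_j$ converges to the $u^j$ part of $\ell_j$, evaluated at $\zeta^j$. This form is positive on $\mathcal K_j\setminus\{0\}$, so it maps Lebesgue measure on $\mathcal K_j$ to a positive multiple of $y^{d_j-1}dy$. If $e_j=0$, then $y_j\to0$. This proves \eqref{eq:vague}.

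\emph{Step 2: the active terms.} By \eqref{eq:vague} and independence, the points $(y(u),NU_u)$ converge in distribution, on $\R_+^m\times[0,\infty)$, to a Poisson process of intensity $a\pi_{\mathbf e}(dy)ds$. The rescaled term of $u$ is
\[
\frac{Q(U_u)-Q(1/N)}{b(N)}+y(u)\cdot t,
\]
and \eqref{eq:doa} holds locally uniformly by monotonicity. Fix a cube $\mathcal T=[1/J,J]^m$. By Proposition \ref{prop:local}, with probability at least $1-KR^{-c}$ the exponents active on $\mathcal T$ have $NU_u\le R$ and $\ell_j(u)\le RL_j$ for all $j$. At most $KR^mN$ exponents satisfy the latter bounds, so their smallest rescaled coefficient is bounded below in probability. Those among them with $\ell_j(u)\ge1$ for a frozen $j$ have $y_j(u)\to\infty$, so with probability tending to one none of them is active.

Thus, up to an arbitrarily small probability, the terms active on $\mathcal T$ come from a fixed compact set of pairs $(y,s)$. The same is true in the Poisson model. By Skorokhod's theorem we may assume that the finitely many terms from this set converge almost surely. This proves the second assertion.

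If $N$ does not tend to infinity, then every $j$ with $d_j>0$ is frozen, and $N=1$ for large $n$. The same argument shows that, with probability tending to one, $u=0$ is the only active exponent on $\mathcal T$. Then $V_n$ has no vertex there. This agrees with the limit, since a Poisson polynomial of type $0$ has a single active term.

\emph{Step 3: vertices and anchors.} Consider a tie system of $m$ equations among the finitely many retained terms. If its limit is inconsistent, it has no solution in $\mathcal T$ for large $n$. Otherwise, by \eqref{eq:generic}, the limit has a unique solution, at which no further term ties with the chosen ones. Almost surely this solution avoids any given null set, such as $\partial\mathcal T$. So the solutions converge, and whether they are vertices in $\mathcal T$ is decided by strict inequalities. This proves the first assertion.

Now let all types be $\mathbf 1$. Half the squared Euclidean norm of $x_n(t)$ has gradient $(\theta_j\,w_j\cdot x_n(t))_j$, whose direction tends to $(1,0,\dots,0)$ uniformly on $\mathcal T$. At an anchor, this gradient lies in the span of the linear parts of the tie system of all active terms. In the limit, almost surely, the linear parts of any tie system with fewer than $m$ equations are independent, and their span does not contain $(1,0,\dots,0)$. So for large $n$ all anchors in $\mathcal T$ are vertices. The cells anchored at a vertex are read off from the signs in \eqref{eq:xi}, with the gradient on the left side. These signs eventually agree with the limiting ones.
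\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Here every $d^i_j=1$, so the scales $L_j(x)$ are the same for all $r$ polynomials. For a flag $\F$ and $z\in\Z^m$ with $0\le z_1\le\dots\le z_m\le\log n$, put
\[
B_{\F,z}=\{x\in D_\F:\lfloor\log L_j(x)\rfloor=z_j\text{ for all }j\},\qquad X_{\F,z}=X(B_{\F,z}).
\]
These boxes partition $\R^m$, and $B_{\F,z}$ is a block of scale $(e^{z_j})_j$. Within one flag, the windows of $z$ and $z'$ are disjoint when $\|z-z'\|_\infty>2\log R$. By Corollary \ref{cor:local}, the $X_{\F,z}$ have bounded moments, and
\begin{equation}\label{eq:cov}
|\Cov(X_{\F,z},X_{\F,z'})|\le Ke^{-c\|z-z'\|_\infty}.
\end{equation}
Define the \emph{depth} of $z$ as $\min(z_1,z_2-z_1,\dots,z_m-z_{m-1},\log n-z_m)$.

\begin{lem}\label{lem:deep}
If the depth of $z=z(n)$ tends to infinity, then $\E X_{\F,z}\to\mu_k$, and $\Cov(X_{\F,z},X_{\F,z+h})\to\Cov(X_0,X_h)$ for each $h\in\Z^m$.
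\end{lem}

\begin{proof}
Define $x_n$ by $\theta_j(x_n)=b(e^{z_1+\dots+z_m})e^{-z_j}$. Then $\Lambda_j(x_n)=e^{z_j}$, so the sequence is admissible with all types $\mathbf 1$. On $B_{\F,z+h}$ we have $\theta_j(x)\asymp\theta_j(x_n)$, so this box stays in a compact set in the coordinates $t$. Since $\beta'\to-\gamma$, \eqref{eq:scale} shows that $\log L_j(x_n(t))-z_j$ converges locally uniformly to the coordinate $\lambda_j$ of \eqref{eq:lambda}. Almost surely $V$ has no vertex on the boundary of a unit box. Proposition \ref{prop:limit} therefore gives $(X_{\F,z},X_{\F,z+h})\stackrel d\to(X_0,X_h)$. The moments converge by uniform integrability.
\end{proof}

By \eqref{eq:cov} and Lemma \ref{lem:deep}, the series
\[
\sigma_k^2=\sum_{h\in\Z^m}\Cov(X_0,X_h)
\]
converges absolutely. By stationarity it equals the limit in Proposition \ref{prop:positive}, so $\sigma_k^2>0$.

Let $\omega=(\log\log n)^2$ and $R=e^\omega$. Call a box \emph{deep} if its depth is at least $3\omega$. Each flag has $(1+o(1))(\log n)^m/m!$ deep boxes and $O(\omega(\log n)^{m-1})$ others.

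\begin{lem}\label{lem:flags}
For large $n$, deep boxes of different flags have disjoint windows.
\end{lem}

\begin{proof}
Identify the faces of $P_i$ with those of $P$. For a face $G$ put $\ell_G(u)=w_G\cdot u-\min_{u'\in nP_i}w_G\cdot u'$, and put $\ell_\emptyset=n$ and $G_{m+1}=\emptyset$. An exponent in the window of a deep box of the flag $(G_j)$ satisfies $\ell_{G_j}(u)<e^{-\omega}\ell_{G_{j+1}}(u)$ for $1\le j\le m$. Suppose that it does so for a second flag $(G'_j)$ as well. Let $j$ be the largest index with $G_j\ne G_j'$. Then $G_j\cap G'_j=G_{j+1}=G'_{j+1}$, and \eqref{eq:affine} gives
\[
\ell_{G_{j+1}}(u)\le K\big(\ell_{G_j}(u)+\ell_{G'_j}(u)\big)<2Ke^{-\omega}\ell_{G_{j+1}}(u).
\]
This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:deep} applies to every sequence of deep boxes, so it holds uniformly over them. The other boxes have bounded means and are $o((\log n)^m)$ in number. This gives the asymptotics of $\E Z_{n,k}$. The formula for $\mu_k$ and its positivity were obtained in Section \ref{sec:poisson}.

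Let $Z'$ be the sum of $X^R(B_{\F,z})$ over all deep boxes of all flags. By \eqref{eq:cov}, the sum of $X_{\F,z}$ over the other boxes of one flag has variance $O(\omega(\log n)^{m-1})$. By Corollary \ref{cor:local}, replacing $X$ by $X^R$ in all deep boxes costs at most $K(\log n)^me^{-c\omega}=o(1)$ in $L^2$. Hence
\begin{equation}\label{eq:ZZ}
\Var(Z_{n,k}-Z')=o((\log n)^m).
\end{equation}
By Lemma \ref{lem:deep}, \eqref{eq:cov} and dominated convergence, the sum over the deep boxes of one flag has variance $(1+o(1))\sigma_k^2(\log n)^m/m!$. By Lemma \ref{lem:flags}, different flags contribute independently to $Z'$. So $\Var Z'$, and with it $\Var Z_{n,k}$, has the stated asymptotics.

For the normal limit we use the theorem of Chen and Shao \cite[Theorem 2.7]{CS}. Suppose that a sum of $M$ centered variables has variance one, that their third absolute moments are at most $\vartheta^3$, and that they have a dependency graph of maximal degree at most $D$, where $D\ge1$. Then the Kolmogorov distance from the sum to $\mathcal N(0,1)$ is at most $75D^{10}M\vartheta^3$.

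Join two deep boxes when their windows meet. This is a dependency graph for the summands of $Z'$, with $D\le K\omega^m$. After centering and normalizing, $M\le K(\log n)^m$ and $\vartheta\le K(\log n)^{-m/2}$. The bound is $K\omega^{10m}(\log n)^{-m/2}\to0$. By \eqref{eq:ZZ}, the limit passes from $Z'$ to $Z_{n,k}$.
\end{proof}

\begin{cor}\label{cor:genus}
Let $r=1$. The number of bounded regions of $\R^m\setminus V_n$, which for $m=2$ is the genus of the curve, satisfies the conclusions of Theorem \ref{thm:main} with the constants $\mu_m$ and $\sigma_m^2$.
\end{cor}

\begin{proof}
Unbounded regions correspond to vertices of the triangulation on the boundary of $nP$. The triangulation induced on a proper face is an instance of the same model in lower dimension. By Theorem \ref{thm:main} and inclusion--exclusion, the number of boundary vertices has mean and variance $O((\log n)^{m-1})$.
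\end{proof}

For $m=2$ and $r=1$, Euler's formula then gives $\mu_2=\mu_0/2$.

\section{Systems with different Newton polytopes}\label{sec:mixed}

Let $r=m$ and $k=0$. Fix a flag $\F$, and think of $\tau\in\R^m$ as describing the point with $\theta_j=n^{-\tau_j}$. For each $i$, the equation $v=\sum_jd^i_j[\tau_j-\gamma v]$ has a unique solution $v_i(\tau)$, because $-m\gamma<1$. Put
\[
\lambda^i_j(\tau)=\tau_j-\gamma v_i(\tau),\qquad
e^i_j(\tau)=\begin{cases}d^i_j&\text{if }0<\lambda^i_j(\tau)<1,\\0&\text{otherwise.}\end{cases}
\]
Let $Y_i,Y_i'$ be independent vectors distributed as $Y^{\mathbf e^i(\tau)}$, and define
\begin{equation}\label{eq:M}
c_\F(\tau)=2^{-m}\E|\det(Y_i-Y_i')_{i=1}^m|,\qquad
M_\gamma=\sum_\F\int_{\tau_1<\dots<\tau_m}c_\F(\tau)\,d\tau .
\end{equation}
The integrand is constant on each of finitely many polyhedral pieces. It vanishes if, for some $j$, $e^i_j=0$ for all $i$; hence it has bounded support. For $\gamma=0$ it vanishes outside $(0,1)^m$, and $e^i_j=d^i_j$ inside. This gives \eqref{eq:M0}.

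\begin{proof}[Proof of Theorem \ref{thm:mixed}]
\emph{The mean.} Choose $K_0$ so large that $n^{1-K_0}\le b(N)\le n^{K_0-1}$ for $1\le N\le n^m$, and that every $c_\F$ is supported in $[-K_0,K_0]^m$. Truncating the $\theta_j$ to $[n^{-K_0},n^{K_0}]$ then changes none of the scales $L_j$. Partition $D_\F$ according to the integer parts $z_j$ of the truncated values of $-\log\theta_j$. By the Lipschitz property after \eqref{eq:scale}, every part is a block for every polynomial. Let $X_n(\tau)$ be the number of solutions in the part with $z_j=\lfloor\tau_j\log n\rfloor$. Then
\[
X(D_\F)/(\log n)^m=\int X_n(\tau)\,d\tau .
\]
The variables $X_n(\tau)$ have bounded moments and vanish for $\tau$ outside a fixed bounded set. They also vanish for large $n$ unless $-K_0\le\tau_1\le\dots\le\tau_m\le K_0$.

Let $-K_0<\tau_1<\dots<\tau_m<K_0$, and define $x_n$ by $\theta_j=e^{-z_j}$. Since $\beta(v)=-\gamma v+o(\log n)$ uniformly on $[0,m\log n]$, \eqref{eq:scale} gives $\log N_i/\log n\to v_i(\tau)$. So $\log\Lambda_j/\log n\to\lambda^i_j(\tau)$ for the $i$-th polynomial. The map $\tau\mapsto\lambda^i(\tau)$ has the Lipschitz inverse $\lambda\mapsto\lambda+\gamma(\sum_jd^i_j[\lambda_j])\mathbf 1$. Therefore every level set of $\lambda^i_j$ is a null set, and $x_n$ is admissible with types $\mathbf e^i(\tau)$ for almost every such $\tau$. In the coordinates $t$ the part converges to $(1/e,1]^m$. Proposition \ref{prop:limit} and Lemma \ref{lem:rice} give $\E X_n(\tau)\to c_\F(\tau)$. By bounded convergence, $\E Z_{n,0}/(\log n)^m\to M_\gamma$.

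\emph{Concentration.} It is enough to show, within each flag, that $\Cov(X_n(\tau),X_n(\tau'))\to0$ for almost every pair. If $c_\F(\tau)=0$, then $X_n(\tau)\to0$ in $L^1$, hence in $L^2$. Otherwise, for every $i$ there is a $j$ with $d^i_j>0$ and $0<\lambda^i_j(\tau)<1$. For almost every $\tau'$ we have $\lambda^i_j(\tau')\ne\lambda^i_j(\tau)$, so the two scales $L_j$ differ by a power of $n$. The windows with $R=\log n$ are then disjoint, and Corollary \ref{cor:local} applies.

\emph{Positivity.} Near $\tau=\frac12(1+m\gamma)\mathbf 1$ all $\lambda^i_j$ are close to $\frac12$, so $e^i_j=d^i_j$. If $d^j_j>0$ for all $j$, the determinant in \eqref{eq:M} is then a nonzero polynomial in variables that have a joint density. So it suffices to find one flag with this property.

We build it inductively from $G_0=P$. We maintain the condition that $H^j_{j-1},\dots,H^m_{j-1}$ have positive mixed volume in the direction space of $G_{j-1}$; this holds for $j=1$. Translate $H^j_{j-1}$ so that it contains the origin. The mixed volume is a positive multiple of the sum, over unit vectors $w$ in that space, of the support function of $H^j_{j-1}$ at $w$ times the mixed volume of the faces of $H^{j+1}_{j-1},\dots,H^m_{j-1}$ with outer normal $w$ \cite[\S5.1]{S}. (An empty mixed volume is $1$.) Choose $w$ for which both factors are positive, and let $G_j$ be the face of $G_{j-1}$ with outer normal $w$. The second factor shows that $G_j$ is a facet of $G_{j-1}$ and that the condition persists. The first shows that $w$ is not constant on $H^j_{j-1}$, that is, $d^j_j>0$.
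\end{proof}

\begin{ex}
Let $m=2$, with Gaussian coefficients. Suppose that $p$ edge normals are common to $P_1$ and $P_2$, and that $p'$ belong to just one of them. Each normal gives two flags. In terms of independent standard exponential variables, the expectation in \eqref{eq:M0} is $\E\max(E_1E_2,E_3E_4)=5/3$ for a common normal, and $\E\max(E_1,E_2)=3/2$ otherwise. So the two curves meet in about $(\frac5{12}p+\frac38p')\log^2n$ points.
\end{ex}

\section{Heavy tails}\label{sec:heavy}

Now let $F(-y)$ be regularly varying with exponent $-\alpha$, where $0<\alpha\le m$, and let every $d_j=1$. Equation \eqref{eq:scale} may have several solutions, and we replace Proposition \ref{prop:local} by a cruder bound. Fix a flag and a polynomial. For numbers $\theta^*_1\ge\dots\ge\theta_m^*\ge0$, put $\psi(u)=\max_j\theta^*_j\ell_j(u)$.

\begin{lem}\label{lem:crude}
Suppose that $c_1\psi(u)\le u\cdot x\le K_1\psi(u)+D$ for all $u\in A$ and $x\in B$, where $D\ge0$. Put $\nu(h)=\sum_uF(h-K_1\psi(u))$. If $D$ is bounded, or if $\nu(-2D)\ge n^{c}$, then $\#W(B)$ has bounded moments.
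\end{lem}

\begin{proof}
By Lemma \ref{lem:count}, $\#\{c_1\psi<y\}\le K\#\{K_1\psi<y\}$ for all $y$. Integrating against $F$ gives $\sum_uF(h-c_1\psi(u))\le K\nu(h)$. By regular variation, $F(y+D)\le KF(y)$ for $y\le-2D$, and for all $y$ if $D$ is bounded.

Choose $h$ with $\nu(h)=\rho\ge1$. In the second case we restrict to $\rho\le n^c$ and take $h\le-2D$. With probability at least $1-e^{-\rho}$, some $u$ has $C_u+K_1\psi(u)\le h$. Every $u\in W(B)$ then has $C_u+c_1\psi(u)\le h+D$, and the expected number of such exponents is at most $K\rho$. By Chernoff's bound, $\P(\#W(B)>K\rho)\le2e^{-\rho}$. Together with $\#W(B)\le\#A\le Kn^m$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Since $Z_{n,k}\le4^mZ_{n,0}$, it suffices to count vertices in one cone $D_\F$. Their number is at most a fixed power of $n$. A vertex must have an active exponent with $\ell_1>0$, because the differences of its active exponents span $\R^m$.

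\emph{Large $x$.} For $K_0$ large we may discard the event that some coefficient is below $-n^{K_0-3}$. We may also discard the event that, for some polynomial, all coefficients on the edge $nH_{m-1}$ exceed the median of $F$. Let $T$ be the value of $\ell_m$ at the first exponent on this edge whose coefficient does not. It has an exponential tail. Comparison with this exponent shows that every $u$ active at $x$ satisfies
\[
\max_j\theta_j\ell_j(u)\le\theta_mT+2n^{K_0-3}.
\]
Suppose $\theta_1>n^{K_0}$. If $\theta_m\le n^{K_0-2}$, then $\ell_1(u)=0$, and $x$ is not a vertex. If $\theta_m>n^{K_0-2}$, then $\ell_m(u)\le T+1$. By \eqref{eq:XW}, the expected number of vertices with $\theta_1>n^{K_0}$ is bounded.

\emph{Columns.} Partition the rest of the cone into boxes according to $z_j=\min(\lfloor-\log\theta_j\rfloor,\lfloor\log n\rfloor)$. Take $\theta_j^*=e^{-z_j}$, or $\theta_j^*=0$ if $z_j=\lfloor\log n\rfloor$. Lemma \ref{lem:crude} applies with bounded $D$, so the number of vertices in a box has bounded moments. Write $z_j=\lfloor\tau_j\log n\rfloor$. By bounded convergence, it is enough to show that for almost every $-K_0<\tau_1<\dots<\tau_{m-1}<1$, the column of boxes obtained by varying $z_m$ contains $o(\log n)$ vertices on average. Put
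\[
\Phi_0(h)=1+\sum_{j<m}[h+\tau_j]-\alpha h,
\]
and let $h_0>0$ be its largest zero. Adding a constant to all $\tau_j$ changes the value of $\Phi_0$ at each breakpoint by $\alpha$ times that constant. So for almost every column $h_0$ is not a breakpoint, and $\Phi_0(h_0-\epsilon)>0$ for all small $\epsilon>0$.

Treat the whole part of the column where $\theta_m\le n^{h_0-1-\epsilon}$ as a single set $B$, with $\theta_m^*=0$ and $D=Kn^{h_0-\epsilon}$. By Lemma \ref{lem:count},
\[
\nu(-2D)\ge\#\{\psi<D\}\,F(-KD)=n^{\Phi_0(h_0-\epsilon)+o(1)}.
\]
By Lemma \ref{lem:crude}, this part contains a bounded expected number of vertices.

Next consider a box with $\tau_m<1-h_0$, and with $\tau_m>\tau_{m-1}$ if $m\ge2$. Put $\Phi(h)=\sum_{j\le m}[h+\tau_j]-\alpha h$. For $h\ge1-\tau_m$ we have $\Phi=\Phi_0<0$. For $-\tau_1\le h\le1-\tau_m$, the slope of $\Phi$ is $m-\alpha\ge0$. Hence $\Phi^*:=\max_{h\ge-\tau_1}\Phi(h)<0$. As $\Phi(0)\ge0$, this forces $\tau_1<0$.

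Every exponent with $\ell_1(u)\ge1$ has $\psi(u)\ge n^{-\tau_1}\to\infty$. Summing over $O(\log n)$ dyadic ranges of $\psi$, the expected number of these exponents with $C_u\le-c_1\psi(u)/2$ is at most $n^{\Phi^*+o(1)}\to0$. So with probability tending to one they all lose to $u=0$ throughout the box, and the box has no vertex. By the moment bound, its expected number of vertices tends to zero.

These boxes therefore contribute $o(\log n)$ to the column. The remaining $\epsilon\log n+O(1)$ boxes contribute at most $K\epsilon\log n+O(1)$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Discussion}\label{sec:discussion}

To leading order, the face numbers of a random tropical complete intersection see the Newton polytope only through its flags, and the coefficients only through their index. Away from a negligible fraction of scales, the variety itself looks like the stationary Poisson variety of Section \ref{sec:poisson}. Three questions are left open.

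First, for polytopes with different normal fans we have proved a law of large numbers but no central limit theorem. When some $e^i_j=0$, the $i$-th polynomial ignores the coordinate $t_j$, and one coefficient can affect of order $\log n$ boxes. We expect the variance to be of a higher order than the mean in such cases.

Second, Theorem \ref{thm:heavy} does not give the true order of $\E Z_{n,k}$. Its proof suggests that fewer than $\alpha$ indices can be free at the same time. We conjecture that for $r=1$ and noninteger $\alpha<m$ the order is $(\log n)^{\lfloor\alpha\rfloor}$.

Third, we know $\sigma_k^2$ only as a sum of covariances. For $m=1$ the Poisson model has the renewal structure used in \cite{BT}. Is there a structure in two variables that makes the variance explicit?

\end{document}
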